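# A short proof of EFX, MMS and Pareto optimality for weakly lexicographic goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosseini, Mammadov and Wąs analyse a round-robin algorithm with four rules for retiring agents. Their main theorem states that its output is Pareto optimal and, depending on the rule, EF1, EFX, MMS, or both EFX and MMS. We give a short, self-contained analysis based on one invariant and one telescoping identity. It proves the first three statements exactly as given. The fourth is false for the printed rule, and we prove its full guarantee for a corrected rule. The same proof shows that a much simpler rule gives groupwise maximin share fairness, which implies both EFX and MMS.

## 1. Known results and what is new

For strictly lexicographic preferences over goods, Hosseini, Sikdar, Vaish and Xia [3] obtained EFX, maximin share fairness (MMS) and Pareto optimality (PO) together. With ties allowed, Ebadian, Peters and Shah [4] obtained MMS and PO. Aziz, Li, Xing and Zhou [2] obtained all three properties in polynomial time.

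Independently, Hosseini, Mammadov and Wąs [1] gave a customizable algorithm and the four-part theorem studied here. Their proof uses six claims, including a three-part simultaneous induction, and imports a characterization of PO from [5]. Both [1] and [2] develop a class-by-class formula for the maximin share. Teh [6] recently extended MMS existence to a larger domain, without EFX or PO. (Our description of [2] follows the accounts in [1, 6].)

This paper contributes the following.

1. **A simpler proof.** EFX and MMS both follow from one weighting lemma and one invariant, which is the same for all the rules that guarantee them. The proof uses no formula for the maximin share and no characterization of PO. Correctness relies on no cited result.
2. **A correction.** Parts (A), (B) and (C) of the theorem in [1] are proved for the unmodified algorithm. Part (D) cannot be proved as printed: its rule can violate EFX and can violate MMS (Section 4). We prove (D) after changing how the rule combines its two tests.
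3. **A stronger guarantee from a simpler rule.** A rule that only counts goods gives PO and groupwise maximin share fairness (GMMS, introduced in [7]) in polynomial time. To our knowledge this guarantee is new for weakly lexicographic preferences.

The algorithm and the notion of potential envy come from [1]. Our Lemma 1 reproves their elementary Claim 1. The counting rule is close in spirit to the rule of [2], which retires agents whose latest good is envied. We also use three standard ideas: the round-robin argument for EF1, the first welfare theorem, and weight functions as used in bin packing.

## 2. The algorithm and the theorem

There are agents $N=\{1,\dots,n\}$, numbered in an arbitrary tie-breaking order, and a set $M$ of $m$ goods. Each agent $i$ partitions $M$ into indifference classes, best first. The *score* of a bundle lists how many goods it has from each class, and $\succeq_i$ compares scores lexicographically. The *maximin share* $\mu_i$ is the worst bundle in a partition of $M$ into $n$ bundles whose worst bundle is as good as possible for $i$.

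A complete allocation $(A_1,\dots,A_n)$ is:

- **EF1** if for all $i,j$ with $A_j\ne\emptyset$, we have $A_i\succeq_i A_j\setminus\{g\}$ for some $g\in A_j$;
- **EFX** if this holds for every $g\in A_j$;
- **MMS** if $A_i\succeq_i\mu_i$ for all $i$;
- **PO** if no allocation is weakly better for everyone and strictly better for someone.

For $i\in S\subseteq N$, say that $i$ is *content in $S$* if $\bigcup_{j\in S}A_j$ does not contain $|S|$ disjoint bundles that are all $\succ_i A_i$. The allocation is **GMMS** if every agent is content in every group containing her.

Being content in $N$ is the MMS condition. Being content in $\{i,j\}$ implies the EFX condition for $i$ towards $j$ [8]: if $A_j\setminus\{g\}\succ_i A_i$, then $A_j\setminus\{g\}$ and $A_i\cup\{g\}$ both beat $A_i$.

### The algorithm of [1]

Given a partial allocation, draw an arrow $g\to h$ if $g$ is allocated and its owner weakly prefers $h$ to $g$. A good is *available* if a path, possibly of length zero, leads from it to an unallocated good. Otherwise it is *frozen*. Write $B$ for the set of available goods and $f_i$ for the number of frozen goods in $A_i$.

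(In [1], arrows within a bundle are omitted. Availability is the same, because a shortest path to an unallocated good never uses such an arrow.)

Start with empty bundles and with the set of *active* agents $U=N$. Repeat the following *step* $m$ times.

> **Pick.** The active agent with the fewest goods, ties broken by index, chooses a favourite available good $g_0$. (If $U=\emptyset$, the picker is chosen from $N$ instead.) Take a simple path $g_0\to\dots\to g_s$ to an unallocated good. Each $g_{q-1}$ is replaced in its owner's bundle by $g_q$, and the picker receives $g_0$.
>
> **Update.** A rule decides which active agents stay in $U$. The others leave permanently.

Each step allocates one more good, so the output is complete. The rules use the following notions.

- Agent $i$ *potentially envies* $j\neq i$ if $A_j\cup B\succ_i A_i$. This defines a digraph on $U$. Let $C$ be a strongly connected component with no incoming arc. If there are several, take the one containing the smallest index.
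- Let $L=\{i\in U: A_i\preceq_i\mu_i\}$.
- An active agent $i$ is *ahead* if $f_i>\min_{k\in U}|A_k|$.

| Rule | Name in [1] | Agents who stay |
|---|---|---|
| Null | null | all of $U$ |
| Source | EFX | $C$ |
| Share | MMS | $L$ |
| Union | EFX+MMS | $C\cup L$ |
| Closure | (new) | $L$ and everyone with a potential-envy path to $L$; if $L=\emptyset$, then $C$ |
| Count | (new) | those who are not ahead |

**Theorem.** *For every instance, every rule, and every choice of favourite goods and paths, the output is PO. Moreover, it is*

- **(A)** *EF1 under Null;*
- **(B)** *EFX under Source;*
- **(C)** *MMS under Share;*
- **(D)** *EFX and MMS under Closure, and GMMS (hence EFX and MMS) under Count.*

In [1], EFX and MMS in part (D) are asserted for Union.

Count needs only one graph search on the goods per step, so it runs in time $O(nm+m^3)$. The other rules are also polynomial. Those that use $L$ must compute $\mu_i$, which takes polynomial time for these preferences [4].

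## 3. Proof

The idea is to show that an agent who is ahead can safely leave, and that the rules in (B)–(D) never start a step with an agent ahead.

### 3.1 Frozen goods, PO and EF1

The $q$-th pick of agent $i$ opens her $q$-th *slot*, which holds the picked good. In a replacement, the new good takes the slot of the old one. Let $a_{iq}$ be the good in this slot **at the end** of the run.

**Lemma 1.**

- (a) *If $g\in A_i$ is frozen, so is every $h\succeq_i g$. A frozen good stays frozen and never moves.*
- (b) *Every good that ever occupies a slot of $i$ is a favourite of $i$ among the goods available just before that slot was opened.*
- (c) *We have $a_{i1}\succeq_i a_{i2}\succeq_i\cdots$. At any time, the frozen goods of $i$ form the list $F_i=(a_{i1},\dots,a_{if_i})$.*

*Proof.* (a) Arrows from frozen goods lead only to frozen goods. The path used in a pick consists of available goods. So frozen goods keep their slots and their outgoing arrows, and remain frozen.

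(b) This holds for the first occupant by choice. Each later occupant is at least as good as its predecessor. It was available just before it entered, hence by (a) also before the slot was opened.

(c) The available set only shrinks, so by (b) the goods in $i$'s slots are always in nonincreasing order. By (a), the frozen ones form an initial segment and are final. ∎

By (b), replacements do not change an agent's score, so her bundle never gets worse.

**Proof of PO.** At the end all goods are frozen. Give a good that freezes in step $t$ the price $(m+1)^{-t}$. For $g$ in the final bundle $A_i$,

$$h\succeq_i g\ \Rightarrow\ p(h)\ge p(g),\qquad h\succ_i g\ \Rightarrow\ p(h)\ge(m+1)\,p(g).$$

The first implication is Lemma 1(a). The second follows from Lemma 1(b): just before the final slot of $g$ was opened, $g$ was available and $h$ was not.

If $Z\sim_i A_i$, matching goods within classes gives $p(Z)\ge p(A_i)$. If $Z\succ_i A_i$, match the goods of $A_i$ in this way up to and including the first class where the scores differ. Then $Z$ has a spare good in that class, which costs more than all unmatched goods of $A_i$ together. So $p(Z)>p(A_i)$. A Pareto improvement would therefore give $p(M)>p(M)$. ∎

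Only Share can make $U$ empty. In that case every agent has exceeded her maximin share, and (C) holds. So assume from now on that every picker is active. Since the picker has the fewest goods in $U$,

$$\text{while } k \text{ is active, no bundle has more than } |A_k|+1 \text{ goods.}\tag{1}$$

Hence every $q$-th pick precedes every $(q+1)$-st pick. Lemma 1 then gives

$$a_{j,q+1}\preceq_i a_{iq}\quad\text{whenever both goods exist.}\tag{2}$$

**Proof of (A).** Everyone stays active, so (1) and (2) give $A_j\setminus\{a_{j1}\}\preceq_i A_i$ whenever $A_j\neq\emptyset$. ∎

### 3.2 A weighting lemma

Fix one agent's preferences and a list $X=(x_1,\dots,x_r)$ of distinct goods with $x_1\succeq\dots\succeq x_r$, where $r\ge0$. A list $Y=(y_1,\dots,y_s)$ is

- *below* $X$ if $s\le r$ and $y_q\preceq x_q$ for all $q\le s$;
- *almost below* $X$ if $s\le1$, or if $(y_1,\dots,y_{s-1})$ is below $X$ and $y_s\preceq x_{s-1}$.

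We also treat lists as bundles.

**Lemma 2.** *If $d$ lists are almost below $X$, and one of them is below $X$, then their union does not contain $d$ disjoint bundles that are all $\succ X$.*

*Proof.* Let $(c_1,c_2,\dots)$ be the score of $X$. Put $w_0=1$, and give each good of class $\ell$ the weight $w_\ell=w_{\ell-1}/(c_\ell+1)$. Weights lie in $(0,1]$, and better goods weigh at least as much. Since $c_\ell w_\ell=w_{\ell-1}-w_\ell$, for every class $\ell$ we have

$$(c_1w_1+\dots+c_\ell w_\ell)+w_\ell=1.\tag{3}$$

We use this identity three times.

- A bundle $Z\succ X$ weighs at least $1$. Apply (3) at the first class where the scores differ.
- A list below $X$ weighs at most $w(X)<1$. Apply (3) at the last class.
- A list almost below $X$ weighs at most $1$. This is clear if $s\le1$. Otherwise it weighs at most $\big(w(x_1)+\dots+w(x_{s-1})\big)+w(x_{s-1})$, and we apply (3) at the class of $x_{s-1}$.

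So the union weighs less than $d$, while $d$ disjoint bundles better than $X$ would weigh at least $d$. ∎

### 3.3 An agent who is ahead can safely leave

Call a step *level* if nobody is ahead when it starts. In Lemmas 3 and 4, **assume that steps $1,\dots,t$ are level, and consider the moment between the pick and the update of step $t$.**

**Lemma 3.** *Let $i$ be an agent, $r\le|A_i|$ and $X=(a_{i1},\dots,a_{ir})$. With respect to $i$'s preferences, for every agent $j$:*

- (a) *if $f_j\le r$ and $j\in U$, then $F_j$ is below $X$;*
- (b) *if $f_j\le r+1$, then $F_j$ is almost below $X$.*

*Proof.* Let $q\le\min(r,f_j)$, and suppose that $j$ was active at $i$'s $q$-th pick. Just before that pick, $i$ had $q-1$ goods and $j$ was not ahead, so $j$ had at most $q-1$ frozen goods. By Lemma 1, $a_{jq}$ was then available, and hence $a_{jq}\preceq_i a_{iq}$.

The supposition holds if $j\in U$, which gives (a). It also holds if $q<f_j$, because $j$'s $(q+1)$-st pick came after $i$'s $q$-th. Together with (2) for the last entry of $F_j$, this gives (b). ∎

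**Lemma 4.** *Suppose that $i$ is ahead, and that $S\subseteq N$ contains an active agent who is not ahead. Then $B\cup\bigcup_{j\in S}A_j$ does not contain $|S|$ disjoint bundles that are all $\succeq_i A_i$. In particular:*

- (a) *$A_i\succ_i\mu_i$, that is, $i\notin L$;*
- (b) *every active agent whom $i$ potentially envies is ahead.*

*Proof.* Let $r=\min_{k\in U}|A_k|$ and $X=(a_{i1},\dots,a_{ir})$. By (1), no bundle has more than $r+1$ goods. So $A_i$ consists of exactly $r+1$ goods, all frozen.

By Lemma 1(a), all of $i$'s classes down to and including that of her worst good are entirely frozen. Therefore

$$Z\succeq_i A_i\quad\Rightarrow\quad Z\setminus B\ \succeq_i\ A_i\ \succ_i\ X.$$

The $|S|$ bundles would thus give $|S|$ disjoint bundles $\succ_i X$ inside $\bigcup_{j\in S}F_j$. By Lemma 3, all these lists $F_j$ are almost below $X$, and the list of the active agent who is not ahead is below $X$. This contradicts Lemma 2.

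For (a), take $S=N$, noting that an active agent with $r$ goods is not ahead. For (b), take $S=\{j\}$ for any active $j$ who is not ahead. ∎

### 3.4 Proof of (B), (C) and (D)

**Every step is level under Source, Share, Closure and Count.** The first step is level. Suppose that steps $1,\dots,t$ are level.

If the update in step $t$ removes everyone who is ahead, the next step is level, since removing agents cannot lower $\min_{k\in U}|A_k|$. Count does so by definition, and Share does so by Lemma 4(a). Closure does so when $L\ne\emptyset$, because by Lemma 4 a path from an agent who is ahead never reaches $L$.

In the remaining cases the rule keeps $C$. If $C$ contains an agent who is ahead, then all its members are ahead, by Lemma 4(b). By (1) they all have the same number of goods, so nobody is ahead after the update. This completes the induction.

**A consequence for the final allocation.**

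$$\text{If } i\in S \text{ and no member of } S \text{ picks after } i \text{ has left, then } i \text{ is content in } S.\tag{4}$$

This includes the case that $i$ never leaves. Indeed, (1) gives $|A_j|\le|A_i|+1$ for all $j\in S$. At $t=m$ all goods are frozen, so $F_j=A_j$. By Lemma 3(b) these lists are almost below $X=F_i$, and $F_i$ is below itself. Lemma 2 gives (4).

**MMS under Share and Closure.** An agent who leaves is outside $L$, so she already exceeds her maximin share. An agent who never leaves is content in $N$ by (4).

**EFX under Source and Closure.** Under these rules, an agent who leaves does not potentially envy any agent who stays. Suppose that $j$ picks after $i$ has left. When $i$ left, we had $A_j\cup B\preceq_i A_i$. Since frozen goods never move, that set $A_j\cup B$ contains $j$'s final bundle. So $i$ does not envy $j$. If $j$ does not pick after $i$ has left, apply (4) to $S=\{i,j\}$.

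**GMMS under Count.** Let $i\in S$, and suppose that some $j\in S$ picks after $i$ has left. When $i$ left, she was ahead, while $j$ was active and not ahead. The set $B\cup\bigcup_{k\in S}A_k$ at that moment contains all final goods of $S$. So $i$ is content in $S$ by Lemma 4. If there is no such $j$, apply (4).

This proves the theorem. ∎

## 4. The printed rule for part (D) fails

**Proposition.** *Under Union, the output can violate EFX, and it can violate MMS.*

Both examples below work for every choice of favourite goods and paths. In both, the top classes of any $k\ge1$ agents together contain more than $k$ goods. By Lemma 1(a), no good can then be frozen while each agent holds at most one good, taken from her top class. So in the first $n$ steps every agent takes a top-class good, $B=M$, the potential-envy digraph is complete, and nobody leaves.

**EFX fails.** There are four agents and goods $g_1,\dots,g_8$, with the following classes.

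$$\begin{aligned}
1&:\ \{g_1,g_2\}\succ\text{the rest}, &\qquad 2&:\ \{g_1,g_2,g_3,g_4\}\succ\text{the rest},\\
3&:\ \{g_3,g_4\}\succ\text{the rest}, & 4&:\ \text{all goods in one class}.
\end{aligned}$$

The maximin shares have scores $(0,3)$, $(1,1)$, $(0,3)$ and $(2)$.

After the pick in step 5, agent 1 holds $\{g_1,g_2\}$, agents 2 and 3 each hold one of $g_3,g_4$, and $B=\{g_5,\dots,g_8\}$. Agent 4 potentially envies everyone, and nobody potentially envies her. So $C=\{4\}$ and $L=\{2,4\}$, and agents 1 and 3 leave.

Agents 2 and 4 remain in $L$ after steps 6 and 7, so the last three picks go to agents 2, 4, 2. Agent 3 ends with score $(1,0)$, and she gives agent 2's bundle the score $(1,2)$. Removing one of its two lower goods does not remove her envy.

**MMS fails.** There are three agents and goods $g_1,\dots,g_7$.

$$\begin{aligned}
1&:\ \{g_1,g_2\}\succ\text{the rest},\qquad 2:\ \{g_4,g_5\}\succ\text{the rest},\\
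3&:\ \{g_1,g_2,g_3\}\succ\{g_4,g_5\}\succ\{g_6,g_7\}.
\end{aligned}$$

The partition $\{g_1,g_4\},\{g_2,g_5\},\{g_3,g_6,g_7\}$ shows that $\mu_3$ has score at least $(1,0,2)$.

After the pick in step 4, we have $A_1=\{g_1,g_2\}$, $A_3=\{g_3\}$ and $B=\{g_4,\dots,g_7\}$. The potential-envy arcs are $2\to1$, $2\to3$ and $3\to1$. So $C=\{2\}$ and $L=\{3\}$, and agent 1 leaves.

After step 5, $A_2=\{g_4,g_5\}$. From then on neither active agent potentially envies the other. The tie-breaking gives $C=\{2\}$, and still $L=\{3\}$, so both stay. Agent 3 picks in step 6 and agent 2 in step 7. Agent 3 ends with score $(1,0,1)$, below her maximin share. ∎

The EFX argument for (D) in [1] assumes that an agent who leaves does not potentially envy those who stay. This is true when the rule keeps $C$, but not when it keeps $C\cup L$. Closure restores this property using the same two tests, and Count needs neither test.
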